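\documentclass[epj,referee]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Deterministic Synchronization of Chaotic Cellular Automata with the Fewest Coupling Sites.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
We give a deterministic master-slave scheme that synchronizes any Class III or IV elementary cellular automaton (CA) on a ring of $N$ cells, from every initial condition, in $O(N)$ steps. The scheme reads and perturbs a fixed set of sites. For all Class III rules we find the least possible size of this set to within two sites: it is at most $2$ for rules 30, 45, 60, 90, 105 and 150, about $N/5$ for rule 22, and about $N/2$ for rules 18, 122, 126 and 146. The lower bounds hold for every deterministic coupling function.
}
\maketitle

\section{Introduction}
An extended system can often be made to follow a copy of itself by connecting the two at only some of their sites. How many connections are needed is a basic question for both synchronization and control. For nonlinear cellular automata it has been studied mostly by simulation.

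Morelli and Zanette \cite{MZ} and Bagnoli and Rechtman \cite{BR} couple sites drawn at random at each step and locate a synchronization threshold. In \cite{BRE} the threshold is lowered for several rules by biasing the draw with Boolean derivatives, and in \cite{Plenet} mobile sensors track a small initial error. These schemes need access to the whole lattice. For fixed sites, Ur\'{\i}as, Salazar and Ugalde \cite{USU} give exact conditions in the linear case, and Dogaru et al.\ \cite{Dogaru} report from simulations that one bit per step can synchronize some chaotic rules. Our starting point is the work of Garc\'{\i}a and Garc\'{\i}a \cite{GG}, who build a constant coupling matrix from a time-averaged Jacobian and test it on eleven nonlinear rules. Their example for rule 22 couples a fraction $0.66$ of the sites, and some rules need almost all of them. The method rests on a linear approximation, so it guarantees neither convergence nor minimality.

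Control theory provides some rigorous results. There are rank criteria for observing and controlling linear CAs \cite{Affine,Linear}. Rules that are linear in an outer neighbor can be steered from a boundary \cite{BER}, and boundary control of other rules has been examined with SAT solvers \cite{SAT}. For general Boolean networks, \cite{FV} characterizes when the state can be reconstructed and \cite{SCA} bounds the number of observed nodes. To our knowledge, the least density of fixed coupling sites was not known for any of the rules 18, 22, 54, 122, 126 and 146.

We pursue two goals. The first is an exact scheme, valid for all initial conditions, that covers every rule of \cite{GG}. The second is to prove that no coupling can use fewer sites, up to an additive constant. We reach the second goal for all of Class III and for nine of the eleven rules of \cite{GG}.

Section 2 sets up the problem, gives a necessary condition for synchronization and describes the scheme. Section 3 proves the bounds for each rule and ends with rule 22 on 100 cells as an example. Section 4 discusses the scope of the results.

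\section{Reconstruction of nonlinear cellular automata and synchronization}
An elementary CA has binary cells, updated by
\begin{equation}
x_{n+1}^i=f(x_n^{i-1},x_n^i,x_n^{i+1}),
\end{equation}
or ${\bf x}_{n+1}=F({\bf x}_n)$ for short. The sites $0,\dots,N-1$ form a ring. We write $\oplus$, $\odot$ and $\vee$ for XOR, AND and OR, a bar for negation, and $*$ for an unspecified bit. Up to reflection and exchange of 0 and 1, Wolfram's Class III \cite{Wolfram} consists of rules 18, 22, 30, 45, 60, 90, 105, 122, 126, 146 and 150, and Class IV of rules 41, 54, 106 and 110 \cite{Martinez}. These symmetries do not affect our problem.

Fix a set $C$ of {\it coupling sites}, and call the other sites {\it free}. The master and the slave evolve by
\begin{equation}
{\bf x}_{n+1}=F({\bf x}_n),\qquad {\bf y}_{n+1}=F({\bf y}_n)\oplus{\bf u}_n .
\end{equation}
The perturbation ${\bf u}_n$ vanishes outside $C$. It may be any deterministic function of the values {\it on $C$} of ${\bf x}_0,\dots,{\bf x}_{n+1}$ and of ${\bf y}_0,F({\bf y}_0),\dots,F({\bf y}_n)$. In particular, the coupling can write any values it chooses on the slave's coupling sites. Copying the master on $C$ is one example. The coupling ${\bf u}_n={\bf K}({\bf x}_n\oplus{\bf y}_n)$ of \cite{GG} is another, with $C$ the indices of the nonzero rows and columns of the constant matrix $\bf K$.

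A coupling {\it synchronizes} if, for all ${\bf x}_0$ and ${\bf y}_0$, we have ${\bf y}_n={\bf x}_n$ for all large $n$. Let $\kappa(N)$ be the least $|C|$ for which such a coupling exists.

\paragraph{A necessary condition.}
Suppose that two distinct time-periodic orbits agree on $C$ at all times. Use each as the master, with the same ${\bf y}_0$. By induction the perturbations are the same in both cases, and so are the slave trajectories. Distinct periodic orbits never merge, so the slave cannot follow both. Synchronization therefore requires
\begin{quote}
(H) {\it Any two distinct periodic orbits differ, at some time, on a site of $C$.}
\end{quote}
This is the reconstructibility condition of \cite{FV}. The argument applies even if the coupling may read and rewrite the entire slave.

\paragraph{The scheme.}
The coupling first {\it reconstructs} the master's state from its history on $C$, after which it knows the master's future. It then {\it steers} the slave's free sites to the values the master will have at some later time. At that time it copies the master on $C$, and afterwards ${\bf u}_n=0$.

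For a spacing $\ell\ge2$ and $N\geq 2\ell$, put
\begin{equation}
k=\left\lceil\frac{N-1}{\ell}\right\rceil,\qquad C_\ell=\{0,\ell,\dots,(k-1)\ell\}\cup\{N-1\}.
\end{equation}
This set has $k+1$ sites. The free sites form {\it blocks} of $\ell-1$ cells, the last of which may be shorter or empty. Reconstruction follows from a local property:
\begin{quote}
(R$_\ell$) {\it No two orbits on $\mathbb Z$ agree on sites $-1,0,\ell$ at all times $n\geq0$ and differ somewhere in $1,\dots,\ell-1$ at every such time.}
\end{quote}
Indeed, two orbits that agree on a block keep agreeing there while its two neighbors agree. By compactness of $\{0,1\}^{\mathbb Z}$, property (R$_\ell$) then gives a constant $\tau$, independent of $N$, such that sites $-1,0,\ell$ during $[n-\tau,n]$ determine the block at time $n$.

The first block is thus known from time $\tau$ on. Sites $\ell-1,\ell,2\ell$ then give the second block from time $2\tau$ on, and so forth. The last step uses site $k\ell$, which modulo $N$ lies in $C_\ell$ or in the first block. Hence ${\bf x}_n$ is known for $n\ge k\tau$.

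\section{Exact Results}
\begin{theorem}
Let $N\ge70$. Then
\begin{align}
&\kappa\le2 &&\text{for rules 30, 45, 60, 90, 105, 106, 150;}\label{two}\\
&\lfloor N/2\rfloor\le\kappa\le\lfloor N/2\rfloor+1 &&\text{for rules 18, 54, 122, 126, 146;}\label{half}\\
&\left\lceil\tfrac{N-1}{5}\right\rceil\le\kappa\le\left\lceil\tfrac{N-1}{5}\right\rceil+1 &&\text{for rule 22.}\label{fifth}
\end{align}
The upper bound in (\ref{half}) also holds for rules 41 and 110. For rule 110 there is a constant $\varepsilon>0$ with $\kappa\ge\varepsilon N$ for all large $N$. Each upper bound is attained by a coupling that synchronizes in $O(N)$ steps.
\end{theorem}

We construct the couplings first and then prove the lower bounds.

\paragraph{Two sites.}
After reflecting rule 106, each rule in (\ref{two}) has the form $f(p,q,r)=p\oplus h(q,r)$. This case combines two known ideas: solving the rule sideways \cite{MS} and boundary control \cite{BER}. Take $C=\{N-1,0\}$. The identity
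\begin{equation}
x_n^{i-1}=x_{n+1}^i\oplus h(x_n^i,x_n^{i+1}),
\end{equation}
applied for $i=N-1,\dots,2$, recovers ${\bf x}_0$ after $N-2$ steps. Meanwhile the coupling writes zeros on $C$ and recovers ${\bf y}_0$ in the same way, using $F({\bf y}_n)$ at site $N-1$. It can now compute both current states.

To steer, fix an arrival time $T$ and keep site $N-1$ at 0. For $1\le i\le N-2$, the value $y_T^i$ depends only on the bits written on site 0 up to time $T-i$, and it flips when the last of them flips. Choosing these bits in the order $i=N-2,\dots,1$ gives any target. The whole procedure takes at most $2N$ steps.

\paragraph{Every second site.}
Consider the rules of Table \ref{t1}. If (R$_2$) failed, the contents $pq$ of sites $-1,0$ would satisfy $f(p,q,0)=f(p,q,1)$ at all times. No rule allows this:
\begin{itemize}
\item Rules 18, 146 and 41 require $q=1$, $pq=01$ and $pq=11$ respectively, and then $q$ becomes 0.
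\item Rule 122 requires $pq=10$, and then $q$ becomes 1.
\item Rule 126 requires $p\ne q$, and then both become 1.
\item Rule 110 requires $pq=01$, and then $p$ becomes 1.
\item Rule 54 requires $p=1$. Then $q$ flips at each step, so $pq=11$ occurs and $p$ becomes 0.
\end{itemize}

For steering, let $c_j$ be the slave's free cell $2j-1$ and $b_j$ the bit written on site $2j$, so that $c_j\mapsto f(b_{j-1},c_j,b_j)$. If $N$ is even, keep site $N-1$ at 0. Let $\gamma_j$ be the target for $c_j$, with $\gamma_0=0$, and put $\beta_j=\gamma_0\oplus\dots\oplus\gamma_j$. Thus $\beta_{j-1}\oplus\beta_j=\gamma_j$. Let $e$ and $o$ be the indicator vectors of even and odd $j$. The vectors $(b_j)$ in Table \ref{t1}, written in order, take any state of the free cells to $\gamma$.

\begin{table}[h]
\caption{Steering sequences on $C_2$.}\label{t1}
\begin{tabular}{llll}
\hline
Rule & $f=1$ on & Vectors written & Identities used\\
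\hline
18 & 001, 100 & $0,\ \beta$ & $f(0,c,0)=0$, $f(a,0,b)=a\oplus b$\\
146 & 001, 100, 111 & $0,\ \beta$ & as for rule 18\\
122 & all but 000, 010, 111 & $0,\ \beta,\ \beta$ & $f(0,c,0)=0$, $f(a,0,b)=a\vee b$,\\
 & & & $f(a,a\vee b,b)=a\oplus b$\\
126 & all but 000, 111 & $e,\ \bar\beta,\ \beta$ & $f(a,c,\bar a)=1$, $f(\bar a,1,\bar b)=a\vee b$,\\
 & & & $f(a,a\vee b,b)=a\oplus b$\\
41 & 000, 011, 101 & $e,\ o,\ \beta\oplus e$ & $f(1,c,0)=0$, $f(a,0,b)=1\oplus a\oplus b$\\
110 & all but 000, 100, 111 & $e,\ o,\ 1,\ e\odot\gamma,\ o\odot\gamma$ & $f(a,c,0)=c$, $f(0,c,1)=1$,\\
 & & & $f(1,1,1)=0$\\
54 & 001, 010, 100, 101 & $0,\ 1,\ 0,\ e\odot\beta',\ o\odot\beta'$ & $f(a,c,b)=c\oplus(a\vee b)$\\
\hline
\end{tabular}
\end{table}

Only rule 54 needs to read the slave. Its first step reveals $c_1$ and all $c_j\vee c_{j+1}$ on $C_2$. The second flips every $c_j$, and the third reveals $\bar c_j\vee\bar c_{j+1}$. This gives all $c_j\oplus c_{j+1}$, and hence the current state $c$. The vector $\beta'$ is formed from $\gamma\oplus c$ as $\beta$ is formed from $\gamma$. The last two steps add $\beta'_{j-1}\oplus\beta'_j$ to $c_j$, which yields $\gamma_j$. Since $|C_2|=\lfloor N/2\rfloor+1$, the upper bounds follow.

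\paragraph{Every fifth site: reconstruction.}
Rule 22 gives 1 when exactly one of its arguments is 1. A block of four cells with left neighbor $a$ and right neighbor $b$ evolves by
\begin{equation}
\begin{array}{llll}
0000\to a00b\quad & 0100\to \bar a11b\quad & 1000\to\bar a10b\quad & 1100\to001b\\
0001\to a01\bar b & 0101\to\bar a10\bar b & 1001\to\bar a11\bar b & 1101\to000\bar b\\
0010\to a11\bar b & 0110\to\bar a00\bar b & 1010\to\bar a01\bar b & 1110\to000\bar b\\
0011\to a100 & 0111\to\bar a000 & 1011\to\bar a000 & 1111\to0000 .
\end{array}
\label{block}
\end{equation}
Two adjacent ones always become zeros, and $f(p,q,0)\ne f(p,q,1)$ unless $pq=11$.

Suppose that (R$_5$) fails. Shift the origin so that site 1 is the leftmost site of the block where the orbits ever differ. Then, for some $g\le4$, they always agree on $-1,0,g+1$ and always differ somewhere in $1,\dots,g$. Write $v/w$ for the unordered pair of their words on sites $1,\dots,4$, and $a$ for site 0. When $g=4$, write $b$ for site 5.

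(i) Let the orbits differ on site 1 at time $n$. Sites $-1,0$ must read 11, so they read 00 at time $n+1$. Site 1 therefore agrees at $n+1$, and its value is 0 because one orbit had 111 on $-1,0,1$. So $a=0$ also at $n+2$. Then site 1 agrees at $n+2$, which forces site 2 to agree at $n+1$. By (\ref{block}), the pair at time $n$ is
\[
010{*}/100{*},\qquad 011{*}/101{*}\qquad\text{or}\qquad 011{*}/11{*}{*}.
\]
Call the pair at time $n+1$ an {\it exit pair}. At least one exit pair occurs, and $a=0$ at its time and the next.

(ii) Let the first difference be on site 2. If site 1 holds 1, then $a=1$, since otherwise the next pair is $1{*}{*}{*}/00{*}{*}$, against (i). If site 1 holds 0, the next pair differs on site 1, and (i) leaves only
\begin{equation}
\begin{array}{ll}
a=0:\quad & 0010/010{*},\quad 0011/011{*};\\
a=1: & 0000/0101,\quad 0001/0100,\quad 001{*}/0100 .
\end{array}
\label{list}
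\end{equation}

(iii) By (i), an exit pair has the form $01{*}{*}/01{*}{*}$ or $000{*}/00{*}{*}$. It is not $010{*}/011{*}$ or $0000/001{*}$. These lead to $11{*}{*}/10{*}{*}$ and $000{*}/01{*}{*}$ with $a=0$, against (ii). The candidates left are
\begin{equation}
0001/0010,\quad 0000/0001,\quad 0001/0011,\quad 0100/0101,\quad 0110/0111 .
\label{exit}
\end{equation}
They agree on sites 1 and 2, so $g\ge3$. For $g=3$ the exit pair must be $0001/0011$. It is followed by $0010/0100$, $011{*}/111{*}$ and $000{*}/000{*}$, and the difference disappears. Hence $g=4$. We now exclude the five candidates in order.

(iv) The pair $0011/0111$ never occurs, because it leads through $0100/1000$ to the exit pair $011{*}/010{*}$. So $0001/0010$ never occurs with $a=0$: its successor is $0011/0111$ or $0010/0110$, and the latter is not in (\ref{list}).

(v) The pair $0010/0100$ leads through $011{*}/111{*}$ to the exit pair $0000/0001$. For the pair $0001/0100$, the value $b=1$ would lead through $1010/0111$ to the forbidden exit pair $001{*}/0000$. So $b=0$, and the next pair is $1011/0110$. For the difference to survive, $b=0$ once more, and the exit pair is again $0000/0001$.

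Now start from the exit pair $0000/0001$. By (iv) it goes to $0000/0011$, and then to $000b/0100$. List (\ref{list}) forces $b=1$, giving $0001/0100$. By the preceding paragraph, sites 4, 5 of the first orbit read 01, 10, 10 at three consecutive times. The first transition requires a 1 on site 6, and that 1 then becomes 0. The second transition thus puts $f(1,0,0)=1$ on site 5, a contradiction. So $0000/0001$ is not an exit pair, and $0010/0100$ and $0001/0100$ never occur.

(vi) The exit pair $0001/0011$ goes to $001{*}/0100$ with $a=0$. By (\ref{list}) this is $0010/0100$, which (v) excludes.

(vii) The exit pair $0100/0101$ goes to $1110/1101$ or $1111/1100$. So does $0110/0111$, by way of $1001/1000$. The pair $1110/1101$ merges, while $1111/1100$ goes to $0000/001{*}$. If $a=0$ at that time, (\ref{list}) forces the next pair to be $0001/0100$, which is excluded.

So $a=1$, and the next pair is $100b/11{*}{*}$. By (ii) it again has $a=1$, so it is followed by $01{*}{*}/00{*}{*}$ with $a=0$. By (\ref{list}) the second word is $001{*}$, so it came from 0011 through 1100. If $b=1$ at the time of 0011, then $b=0$ at the next time and we reach $0111/0010$. If $b=0$, we reach $0101/0011$ or $0100/0010$. The first two of these three pairs are not in (\ref{list}), and (v) excludes the third.

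No candidate in (\ref{exit}) remains, so (R$_5$) holds.

\paragraph{Every fifth site: steering.}
We first reset the slave to zero without reading it. Write a common bit on all of $C_5$, following the sequence $1,1,1,1,0,1,1,0,0,0$. By (\ref{block}), the possible states of a full block after 4, 5, 7 and 10 steps are
\begin{gather*}
\{0000,1001,0110,0011,1100\},\qquad \{0000,1111,1001,0100,0010\},\\
\{0000,1001,0110\},\qquad\{0000\}.
\end{gather*}
The same sequence clears a last block of one or two cells. It leaves a last block of three cells at 000 or 101. In that case, writing $1,1,0,0$ on site $N-1$, with zeros on the rest of $C_5$, clears both states. Keep the slave at zero until time $n_0=\max(N,k\tau)$.

From now on the slave's state is known. We may therefore treat it as a chain $0,\dots,5k$ of $k$ full blocks, with inputs $b_j$ on the sites $5j$ and the master extended periodically. If the last block is short, the coupling simulates its missing cells and writes the simulated value on site $N-1$.

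Let $G$ be the set of the twelve four-letter words that do not contain 101. Starting from 0000, with $a=0$ and $b$ at our disposal, the reachable set grows as follows:
\[
\{000{*}\},\quad \{00{*}{*}\},\quad \text{then adding } \{011{*},0100\},\quad \{111{*},100{*}\},\quad \{110{*}\}.
\]
After five steps it contains $G$. It then contains $G$ forever, whatever the later values of $a$. Indeed, $G$ consists of the words
\[
a00{*},\ \bar a00{*},\ a11{*},\ \bar a11{*},\ a100,\ \bar a100,\ 001{*},
\]
and these can be reached from $0000$, $0110$, $0010$, $0100$, $0011$, $1000$ and $1100$ respectively, all of which lie in $G$.

Suppose first that the master is not an alternating fixed point $\dots0101\dots$. We claim that, from time $N$ on, each of its blocks lies in $G$ at least once in any three consecutive times. The words 1011 and 1101 move into $G$. A block outside $G$ three times in a row must therefore begin with $0101\to0101$ or $1010\to1010$, and either step requires the word 10101 to be present.

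The preimages of 101 are 10001 and 01010, so the only preimage of 10101 is 0101010. The maps $f(\cdot,c,\bar c)$ and $f(c,\bar c,\cdot)$ are bijective. Hence any alternating word containing 10101 has a unique preimage, which is alternating and two cells longer. Going back to time 0 shows that the whole master is alternating, and the claim follows.

Put $t_j=n_0+5(k-j)$ and $T_0=t_0$. Let $b_0$ be 0 before $t_0$ and copy the master from then on. Suppose that $b_{j-1}$ has been chosen to be 0 before $t_{j-1}$ and to copy the master from $T_{j-1}\ge t_0$ on. Keep $b_j=0$ before $t_j$. Block $j$ is then 0000 at time $t_j$ and has $a=0$ for five more steps. So it can be put in any word of $G$ at any time from $t_{j-1}$ on.

Choose $T_j\in[T_{j-1},T_{j-1}+2]$ at which the master's block $j$ lies in $G$. Choose $b_j$ so that the two blocks coincide at $T_j$, and let it copy the master from then on. The blocks stay equal. All these inputs can be computed at time $n_0$, and synchronization is complete by time $n_0+7k$.

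If the master is alternating, write its values on the inputs for one step and then write ones. The blocks follow $0000\to1000\to0101$ or $0000\to0001\to1010$, which are the master's words. This proves the upper bound in (\ref{fifth}).

\paragraph{Lower bounds.}
We apply (H) to periodic orbits built from the {\it tiles} of Table \ref{t2}. A tile is a core followed by a separator cell, if the rule has one. Place an even number of tiles around the ring, with all separators in phase and adjacent cores half a period apart.

\begin{table}[h]
\caption{Tiles, with their successive states over one period.}\label{t2}
\begin{tabular}{llll}
\hline
Rules & Separator & Core & Tile width\\
\hline
18, 146 & none & 11, 00 & 2\\
 & & 101, 000 & 3\\
122, 126 & 1, 1 & 1, 0 & 2\\
 & & 11, 00 & 3\\
54 & 0, 1, 0, 1 & 0, 0, 1, 1 & 2\\
 & & 000, 000, 101, 111 & 4\\
 & & 0000, 0000, 1001, 1111 & 5\\
22 & 0, 1, 0, 1 & 000, 000, 101, 101 & 4\\
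 & & 0000, 0000, 1001, 1111 & 5\\
 & & 00000, 00000, 10001, 11011 & 6\\
\hline
\end{tabular}
\end{table}

Every such arrangement is a periodic orbit. For a given rule, the end cells of all cores follow the same sequence up to phase. So each separator always has exactly one neighbor equal to 1, and it evolves as listed. Each core evolves as listed when flanked by the separator values. For rules 18 and 146 the flanking values are 0 and then 1. The patterns for rules 18 and 54 are arrays of the familiar kinks \cite{Grassberger} and stationary particles \cite{BNR}.

A row of $t$ tiles can have any total width in $[2t,3t]$ for the first four rules, in $[2t+2,5t]$ for rule 54, and in $[4t,6t]$ for rule 22. So every width of at least 24 can be filled with an even number of tiles, and also with an odd number.

Let $\ell=5$ for rule 22 and $\ell=2$ otherwise. Let $A$ be the tile of width $\ell$ and $B$ the next wider tile. If $r\ell\le N-30$, the rows $BA^r$ and $A^rB$ can be completed to the ring by the same tiles. This gives two distinct periodic orbits, which can be placed anywhere on the ring.

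For rules 122 and 126 with $r=1$, these orbits differ on only two adjacent sites. By (H), $|C|\ge N/2$.

For the other four rules, the orbits differ only within a translate of
\begin{equation}
D_r=\{1,\dots,r\ell+1\}\setminus\{\ell+1,2\ell+1,\dots,(r-1)\ell+1\}.
\end{equation}
To check this, number the cells of the two rows from 0.
\begin{itemize}
\item For rules 18, 146 and 54, the rows agree outside $1,\dots,2r+1$. For $1\le j<r$, cell $2j+1$ is a separator in both rows (rule 54), or lies in two-cell cores of equal phase (rules 18 and 146).
\item For rule 22, the rows agree outside $2,\dots,5r+2$. For $1\le j<r$, cell $5j+2$ is the second cell of a four-cell core in one row and the third cell of a core of equal phase in the other. These cells are always equal.
\end{itemize}
Thus $C$ meets every translate of $D_r$ whenever $r\ell\le N-30$.

Consider the spacings between consecutive sites of $C$. By the case $r=1$, all are at most $\ell+1$. Call a spacing long if it equals $\ell+1$ and short if it is less than $\ell$. If two successive long spacings have no short one between them, we get a run $\ell+1,\ell,\dots,\ell,\ell+1$ of some length $r\ge2$. Its free sites form a translate of $D_r$, so $r\ell\ge N-29$. The two long spacings then start at distance $(r-1)\ell+1\ge N-33>N/2$ along the ring, which can happen at most once. So the long spacings outnumber the short ones by at most one. Summing all spacings gives
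\begin{equation}
N\le\ell\,|C|+1 ,
\end{equation}
which is the lower bound in (\ref{half}) and (\ref{fifth}).

For rule 110 we use a known structure \cite{Cook,Gliders}. The rule has a periodic background of spatial period 14, in which one can insert the stationary glider called $C_2$, of period 7 and width 17. Since 17 and 14 are coprime, every large ring carries a periodic orbit with between 1 and 14 well-separated gliders. Moving one of them by 14 cells changes the orbit only within a window whose length $w$ does not depend on $N$. By (H), $|C|\ge N/w$. This completes the proof of the theorem.

\paragraph{An example.}
For rule 22 with $N=100$, the size used in \cite{GG}, the theorem gives $\kappa\le21$. We show that 20 sites are not enough.

If five consecutive sites are free, the slave can show 10101 on them only if it did so at the previous step. A slave started from zero then never reaches the alternating master that has this word there. So 20 sites would have to be equally spaced, say at the multiples of 5.

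Now consider the configuration $(0100000001)^{10}$. It is mirror symmetric about each of these sites, so they stay at 0. Its first block follows the cycle $1000\to1100\to0010\to0111\to1000$. This orbit and the zero orbit violate (H). Hence
\begin{equation}
\kappa(100)=21 .
\end{equation}
The optimal fraction, valid for all initial conditions, is $0.21$. The fraction reported for the example in \cite{GG} is $0.66$.

\section{Final Remarks.}
For large rings, the least fraction of coupling sites of a Class III elementary CA tends to $0$, $1/5$ or $1/2$. The scheme attains these values without approximating the rule. In Class IV the limit is $0$ for rule 106 and $1/2$ for rule 54. We have not found it for rule 110, and for rule 41 we have only an upper bound.

Unlike the constant matrix of \cite{GG}, our coupling has memory. Something beyond copying is needed in general. For rule 30 with a zero master, a 1 immediately to the right of a copied site survives forever, so copying on any nonempty proper subset fails. Memory can be dropped if the coupling may consult both full states. It then makes the first move of a shortest synchronizing sequence and still perturbs only $C$.

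The lower bounds concern fixed sites and all initial conditions. If the sites may move, three per step suffice for any elementary rule: an interval of agreement loses two cells in a step, and copying the three cells next to it makes it grow. Whether fewer fixed sites suffice for typical initial conditions remains open.

\end{document}
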